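\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Lat}{\mathbb L}
\newcommand{\Di}{\mathcal D}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Ki}{\mathcal K}
\newcommand{\Ri}{\mathcal R}
\newcommand{\nn}{\mathbf n}
\newcommand{\hth}{\widehat\theta}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}

\title{The risk of entirely monotone regression at every signal}
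\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study least squares estimation over the entirely monotone functions on a $d$-dimensional lattice with $n$ points, that is, over the functions with nonnegative rectangular increments. We determine the risk of this estimator at every such function and every noise level, up to logarithmic factors. It is given by the number of dyadic boxes on which the increment of the signal exceeds an explicit threshold. The upper bound is a sharp oracle inequality. It shows that a signal with $s$ atoms, in any position, is estimated with mean squared error $O(s(\log n)^d/n)$, and the exponent $d$ is optimal. The bound of Fang, Guntuboyina and Sen has exponent $3d/2$ and depends on a number of rectangles which can be of order $s^d$. We also prove that the estimator is locally minimax around every entirely monotone signal, within a factor $O((\log n)^d)$. Additive and fractal signals are treated as examples.
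\end{abstract}

\section{Introduction}\label{sec:intro}

Isotonic regression is the basic example of an estimator which adapts to its target without any tuning. For a bounded monotone sequence of length $n$ observed in Gaussian noise, its mean squared error is $O(n^{-2/3})$, see Meyer and Woodroofe \cite{MW} and Zhang \cite{Zhang}. For a sequence with $k$ constant pieces, the error drops to $O(k\log(en/k)/n)$. Chatterjee, Guntuboyina and Sen \cite{CGS1} expressed this as an oracle inequality and gave local minimax lower bounds. Bellec \cite{Bellec} then obtained the oracle inequality with leading constant one.

The most direct extension to several variables asks for monotonicity in each coordinate. Adaptation at a nearly parametric rate persists in the plane \cite{CGS2}. It fails in dimension $d\geq3$, where Han, Wang, Chatterjee and Samworth \cite{HWCS} showed that even a constant function is estimated no faster than $n^{-2/d}$.

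A second extension, \emph{entire monotonicity}, asks that all rectangular increments be nonnegative, as they are for a distribution function. The corresponding least squares estimator was introduced by Fang, Guntuboyina and Sen \cite{FGS}. They proved that its worst-case rate is $n^{-2/3}$ in every dimension, up to logarithms. They also proved an oracle inequality \cite[Theorem 4.4]{FGS} whose remainder, for a function with $k$ rectangular pieces, is
\begin{equation}\label{eq:FGS}
 C_d\,\sigma^2\,\frac kn\,\bigl(\log(en)\bigr)^{3d/2}\bigl(\log(e\log(en))\bigr)^{(2d-1)/2}.
\end{equation}
Among related results, H\"utter, Mao, Rigollet and Robeva \cite{HMRR} found worst-case rates for Monge matrices. Ortelli and van de Geer \cite{OvdG1,OvdG2} penalized the increments instead of constraining their sign, and obtained the rate $s^{2-1/d}/n$, up to logarithms, for $s$ jumps on a regular grid.

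To our knowledge, \eqref{eq:FGS} is the best adaptive bound known for entirely monotone regression, and it leaves the extent of the adaptation open. As noted in \cite{FGS}, its logarithmic factor is already too large for $d=1$. Moreover, a sum of $s$ indicators of orthants may have of the order of $s^d$ pieces, although it has only $O(s)$ parameters. Lastly, neither \eqref{eq:FGS} nor the worst-case rate identifies the risk at a given signal.

This article answers the three points by means of a single quantity. We first fix the setting. Let
\[
 \Lat=\prod_{j=1}^d\{1,\dots,n_j\},\qquad n=|\Lat|,\qquad \nn=(n_1,\dots,n_d),\qquad
 \Lambda=\prod_{j=1}^d\bigl(1+\lfloor\log_2n_j\rfloor\bigr).
\]
Vectors of $\R^\Lat$ are extended by zero to $\Z_{>0}^d$, and $\scp\cdot\cdot$ and $\norm\cdot$ are the unnormalized Euclidean product and norm. We write $u_z$ for the indicator of $\{x\in\Z_{>0}^d:x\leq z\}$, in the coordinatewise order. By inclusion-exclusion, every $\theta\in\R^\Lat$ has the unique expansion
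\begin{equation}\label{eq:increments}
 \theta=\sum_{z\in\Lat}\beta_\theta(z)\,u_z,\qquad\text{where}\quad
 \beta_\theta(z)=\sum_{\varepsilon\in\{0,1\}^d}(-1)^{\varepsilon_1+\dots+\varepsilon_d}\,\theta(z+\varepsilon).
\end{equation}
The \emph{entirely monotone cone} is
\[
 \Ki=\bigl\{\theta\in\R^\Lat:\ \beta_\theta(z)\geq0\ \text{ for all }z\neq\nn\bigr\}.
\]
This is the cone of \cite{FGS} with each axis reversed. The free coefficient $\beta_\theta(\nn)$ is an additive constant. For $\theta\in\Ki$, let $\mu_\theta$ be the measure with mass $\beta_\theta(z)$ at each $z\neq\nn$ and mass $+\infty$ at $\nn$. Its number of atoms, $\nn$ included, is denoted by $s(\theta)$.

We observe $Y=\theta^*+\sigma g$, where $\sigma>0$ and $g$ is a standard Gaussian vector of $\R^\Lat$. The estimator $\hth$ is the Euclidean projection of $Y$ on $\Ki$. Its risk is
\[
 \Ri(\theta^*)=\E\norm{\hth-\theta^*}^2,
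\]
so that the mean squared error is $\Ri(\theta^*)/n$.

A \emph{dyadic interval} is a set $\{a,\dots,a+\ell-1\}$, where $\ell\in\{1,2,4,\dots\}$ and $a$ is a positive multiple of $\ell$. A \emph{box} $R$ is a product of $d$ dyadic intervals, and $|R|$ is its cardinality.

\begin{definition}[\textbf{Dyadic complexity}]\label{def:N}
 Let $\theta\in\Ki$ and $\tau>0$. A box $R$ is \emph{$\tau$-heavy} for $\theta$ if $|R|^{1/2}\mu_\theta(R)>\tau$. The \emph{dyadic complexity} $N(\theta,\tau)$ is the number of such boxes.
\end{definition}

Section \ref{sec:upper} contains the upper bounds. Theorem \ref{th:oracle} is an oracle inequality with leading constant one and remainder $C_d\sigma^2N(\theta,\sigma)$. It allows \eqref{eq:FGS} to be replaced by $C_d\sigma^2s(\theta)\Lambda/n$, with no condition on the positions or the sizes of the atoms. Theorem \ref{th:constant} shows that the risk at a constant signal has exact order $\sigma^2\Lambda$, so this logarithmic factor is optimal.

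Section \ref{sec:lower} proves that the dyadic complexity also bounds the risk from below. For every $\theta^*\in\Ki$ and $\sigma>0$, Theorem \ref{th:risk} gives
\begin{equation}\label{eq:main}
 c_d\,\Lambda^{-5}\,\sigma^2N(\theta^*,\sigma)\ \leq\ \Ri(\theta^*)\ \leq\ C_d\,\sigma^2N(\theta^*,\sigma).
\end{equation}
By Theorem \ref{th:minimax}, no estimator gains more than a factor $C_d\Lambda$ over $\hth$ uniformly on a ball of squared radius $\sigma^2N(\theta^*,\sigma)$ around $\theta^*$. We do not determine the exact logarithmic factor at a general signal, and we treat lattice designs only. Examples close the article.

\section{Adaptation of the entirely monotone estimator}\label{sec:upper}

The letters $c$ and $C$ stand for positive constants which depend only on $d$ and may change from line to line. We use the convention $0\cdot\infty=0$.

An integer $t\geq1$ lies in exactly $1+\lfloor\log_2t\rfloor$ dyadic intervals. Every box containing $\nn$ is heavy, and every heavy box contains an atom. Therefore
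\begin{equation}\label{eq:Ns}
 \Lambda\leq N(\theta,\tau)\leq s(\theta)\,\Lambda.
\end{equation}

A dyadic interval with $a=\ell$ is called a \emph{root}. The roots partition $\Z_{>0}$, and every other dyadic interval is one half of a dyadic interval, its \emph{parent}. Put $m_j=1+\lfloor\log_2n_j\rfloor$, and let $\Di$ be the finite family of boxes contained in $\prod_j\{1,\dots,2^{m_j+1}-1\}$. It includes every box which meets $\Lat$. At most $2^d\Lambda$ of its elements are products of roots.

Call $\Hi\subseteq\Di$ \emph{increasing} if every box which contains an element of $\Hi$ belongs to $\Hi$, and let $\partial\Hi$ be the set of maximal elements of $\Di\setminus\Hi$. Each box of $\Di\setminus\Hi$ is contained in an element of $\partial\Hi$. If $Q\in\partial\Hi$ has a side which is not a root, replacing this side by its parent gives an element of $\Hi$. Hence
\begin{equation}\label{eq:boundary}
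 |\partial\Hi|\leq2^d\Lambda+2d\,|\Hi|.
\end{equation}

Finally, for a box $Q$ and $r\in\Z_{\geq0}^d$, let $\Di(Q,r)$ be the family of boxes in $Q$ whose $j$th side is $2^{r_j}$ times shorter than that of $Q$, for all $j$. With $|r|=r_1+\dots+r_d$, this family is either empty or a partition of $Q$ into $2^{|r|}$ boxes.

\subsection{Dyadic expansion of the noise: oracle inequalities}

By \eqref{eq:increments}, the noise acts on a vector through its partial sums $\scp g{u_z}$. We expand them in hat functions, as in L\'evy's construction of Brownian motion.

For a dyadic interval $I=\{a,\dots,a+\ell-1\}$, put $a^-=a/2$ if $I$ is a root and $a^-=a-\ell$ otherwise. We attach to $I$ two continuous functions on $\R$ and a vector $e_I\in\ell^2(\Z_{>0})$.
\begin{itemize}
 \item The \emph{plateau} $\varphi_I$ equals $1$ on $[a,a+\ell]$, vanishes outside $(a^-,a+2\ell)$, and is affine on the two remaining intervals.
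 \item If $a/\ell$ is odd, the \emph{hat} $\chi_I$ equals $1$ at $a$, vanishes outside $(a^-,a+\ell)$, and is affine on $[a^-,a]$ and on $[a,a+\ell]$. In this case,
 \[
  e_I=\ell^{-1/2}u_a\quad\text{if $I$ is a root},\qquad
  e_I=\ell^{-1/2}\Bigl(u_a-\frac{u_{a-\ell}+u_{a+\ell}}2\Bigr)\quad\text{otherwise}.
 \]
 \item If $a/\ell$ is even, $\chi_I=0$ and $e_I=0$.
\end{itemize}
For a box $R$, we define $\varphi_R$, $\chi_R$ and $e_R$ as the tensor products over its sides. Since $\norm{e_R}\leq1$, the variable $g_R=\scp g{e_R}$ is a centered Gaussian of variance at most one.

In dimension one, $u_t=\sum_I|I|^{1/2}\chi_I(t)e_I$ for every integer $t\geq1$. Indeed, the roots give the affine interpolation of $t\mapsto u_t$ between consecutive powers of two. Between two such powers, the other intervals of length $\ell$ turn the interpolation of mesh $2\ell$ into the interpolation of mesh $\ell$. Taking tensor products, we get
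\begin{equation}\label{eq:expansion}
 \forall z\in\Lat,\qquad \scp g{u_z}=\sum_{R\in\Di}g_R\,|R|^{1/2}\chi_R(z).
\end{equation}

We shall use two pointwise inequalities, valid for all boxes $Q$ and all $r$:
\begin{equation}\label{eq:pointwise}
 \varphi_R\leq\varphi_Q\quad\text{if }R\subseteq Q,\qquad\text{and}\qquad\sum_{R\in\Di(Q,r)}\chi_R\leq\varphi_Q.
\end{equation}
It suffices to check them for $d=1$ and $Q=I$. If $J\subsetneq I$, the flat part of $\varphi_J$ lies in that of $\varphi_I$, and its ramps have length $|J|\leq\ell/2$, so they are no longer than those of $\varphi_I$. This gives the first inequality. The second is clear for $r=0$. For $r\geq1$, the nonzero hats in the sum are positive on disjoint subintervals of $[a,a+\ell]$, where $\varphi_I=1$.

The next lemma controls smoothed increments of a vector by its norm, at all scales simultaneously.

\begin{lemma}\label{lem:bessel}
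 Let $\psi$ denote either $\varphi$ or $\chi$. There are vectors $b_R^\psi$ such that, for all $v\in\R^\Lat$,
 \[
  \scp{b^\psi_R}v=|R|^{1/2}\sum_{z\in\Lat}\psi_R(z)\beta_v(z)\qquad\text{and}\qquad
  \sum_{R\in\Di}\scp{b^\psi_R}v^2\leq C\norm v^2.
 \]
\end{lemma}
\begin{proof}
 For $x\geq1$, set $b_I(x)=|I|^{1/2}(\psi_I(x)-\psi_I(x-1))$. As $\psi_I(0)=0$, we have $\scp{b_I}{u_t}=|I|^{1/2}\psi_I(t)$. Let $b_R^\psi$ be the tensor product of the $b_I$ over the sides of $R$. The identity then follows from \eqref{eq:increments}.

 For the inequality, we bound the operator norm of the Gram matrix of the $b_R^\psi$. This matrix is a tensor product, so we may take $d=1$. Summation by parts gives
 \[
  \scp{b_I}{b_J}=-(|I||J|)^{1/2}\sum_{t\geq1}\psi_J(t)\bigl(\psi_I(t+1)-2\psi_I(t)+\psi_I(t-1)\bigr).
 \]
 The slope of $\psi_I$ has total variation at most $6/|I|$, and this bounds the sum of the absolute second differences. Moreover, for each $t$, at most three intervals $J$ of a given length satisfy $\psi_J(t)\neq0$. Hence, for every $I$ and $r\geq0$,
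 \[
  \sum_{J:\,|J|=2^{-r}|I|}|\scp{b_I}{b_J}|\leq18\cdot2^{-r/2},
 \]
 and each term is at most $6\cdot2^{-r/2}$. Conversely, fix $J$ and $r\geq0$. Since $b_I$ is supported in $(a-\ell,a+2\ell]$, at most five intervals $I$ of length $2^r|J|$ give a nonzero product. The absolute row sums of the Gram matrix are therefore at most $48\sum_{r\geq0}2^{-r/2}$. As the matrix is symmetric, this bounds its norm.
\end{proof}

We also need to know that smoothing does not create many heavy boxes. Put $\kappa=(3\sqrt2)^d$.

\begin{lemma}\label{lem:count}
 For $\theta\in\Ki$ and $\tau>0$, the family
 \[
  \Hi(\theta,\tau)=\Bigl\{R\in\Di:\ |R|^{1/2}\int\varphi_R\,\mathrm d\mu_\theta>\kappa\tau\Bigr\}
 \]
 is increasing and has at most $4^dN(\theta,\tau)$ elements. If $R\in\Di\setminus\Hi(\theta,\tau)$, then $\varphi_R(\nn)=0$.
\end{lemma}
\begin{proof}
 The family is increasing by \eqref{eq:pointwise}, and the last assertion holds because $\mu_\theta(\{\nn\})=\infty$.

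 The integers at which $\varphi_I>0$ are covered by at most three dyadic intervals. They are $I$, the next interval of the same length, and $[a^-,a)\cap\Z$ if this set is nonempty. Each has length at least $|I|/2$, and a given dyadic interval occurs in this way for at most four intervals $I$.

 Taking products, the lattice points at which $\varphi_R>0$ are covered by at most $3^d$ boxes $R'$ with $|R'|\geq2^{-d}|R|$. If none of them is $\tau$-heavy, then $|R|^{1/2}\int\varphi_R\,\mathrm d\mu_\theta\leq3^d2^{d/2}\tau=\kappa\tau$. Each heavy box $R'$ occurs for at most $4^d$ boxes $R$, and the bound follows.
\end{proof}

The following estimate is the main step, for the lower bound in \eqref{eq:main} as well as for the upper bound. Splitting the noise into a low-dimensional part and a part controlled through test functions is a known device for penalized estimators, see Dalalyan, Hebiri and Lederer \cite{DHL} and \cite{OvdG1,OvdG2}. Here the sign constraint takes the place of the penalty. Each test function receives its own random weight, which avoids a union bound over the lattice.

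\begin{proposition}\label{prop:key}
 Let $\theta\in\Ki$ and $\tau>0$. There is a random variable $\Xi\geq0$ such that $\E\,\Xi^2\leq CN(\theta,\tau)$ and
 \[
  \forall\theta'\in\Ki,\qquad\scp g{\theta'-\theta}\leq\Xi\,\Bigl(\norm{\theta'-\theta}+\tau\sqrt{N(\theta,\tau)}\Bigr).
 \]
\end{proposition}
\begin{proof}
 Write $\Hi=\Hi(\theta,\tau)$, $N=N(\theta,\tau)$ and $v=\theta'-\theta$. By Lemma \ref{lem:count}, \eqref{eq:boundary} and \eqref{eq:Ns}, we have $|\Hi|+|\partial\Hi|\leq CN$. Equations \eqref{eq:increments} and \eqref{eq:expansion} give
 \[
  \scp gv=\sum_{R\in\Hi}g_R\scp{b_R^\chi}v+\sum_{R\in\Di\setminus\Hi}g_R\scp{b_R^\chi}v=:S_1+S_2.
 \]
 By the Cauchy--Schwarz inequality and Lemma \ref{lem:bessel}, $S_1\leq C\bigl(\sum_{R\in\Hi}g_R^2\bigr)^{1/2}\norm v$.

 To treat $S_2$, define for every $Q\in\Di$
 \[
  X_Q=\sum_{r\in\Z_{\geq0}^d}2^{-|r|/2}\max_{R\in\Di(Q,r)}|g_R|,
 \]
 an empty maximum being zero. The maximum of index $r$ involves at most $2^{|r|}$ centered Gaussian variables of variance at most one, so its $L^2$ norm is at most $C\sqrt{1+|r|}$. Hence $\E X_Q^2\leq C$. Furthermore, \eqref{eq:pointwise} yields
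 \[
  \sum_{R\subseteq Q}|g_R|\,|R|^{1/2}\chi_R\leq X_Q\,|Q|^{1/2}\varphi_Q.
 \]
 Every box of $\Di\setminus\Hi$ lies in some $Q\in\partial\Hi$, and therefore
 \[
  S_2\leq\sum_{Q\in\partial\Hi}X_Q\,|Q|^{1/2}\sum_{z\in\Lat}\varphi_Q(z)\,|\beta_v(z)|.
 \]

 We now use the constraint. For $Q\in\partial\Hi$, the point $\nn$ does not contribute to the inner sum. At every other point, $\beta_\theta$ and $\beta_{\theta'}$ are nonnegative, so
 \[
  |\beta_v|\leq\beta_{\theta'}+\beta_\theta=\beta_v+2\beta_\theta.
 \]
 Since $Q\notin\Hi$, a second application of Lemma \ref{lem:bessel} gives
 \[
  S_2\leq\sum_{Q\in\partial\Hi}X_Q\bigl(\scp{b_Q^\varphi}v+2\kappa\tau\bigr)
  \leq C\Bigl(\sum_{Q\in\partial\Hi}X_Q^2\Bigr)^{1/2}\bigl(\norm v+\tau\sqrt N\bigr).
 \]
 The result follows with $\Xi=C\bigl(\sum_{R\in\Hi}g_R^2+\sum_{Q\in\partial\Hi}X_Q^2\bigr)^{1/2}$, which does not depend on $\theta'$.
\end{proof}

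\begin{theorem}[\textbf{Oracle inequality}]\label{th:oracle}
 For every $\theta^*\in\R^\Lat$ and $\sigma>0$,
 \[
  \Ri(\theta^*)\leq\inf_{\theta\in\Ki}\Bigl\{\norm{\theta-\theta^*}^2+C\sigma^2N(\theta,\sigma)\Bigr\}
  \leq\inf_{\theta\in\Ki}\Bigl\{\norm{\theta-\theta^*}^2+C\sigma^2s(\theta)\,\Lambda\Bigr\}.
 \]
\end{theorem}
\begin{proof}
 Fix $\theta\in\Ki$. As in \cite{Bellec}, we rewrite the projection inequality $\scp{Y-\hth}{\theta-\hth}\leq0$ as
 \[
  \norm{\hth-\theta^*}^2-\norm{\theta-\theta^*}^2\leq2\sigma\scp g{\hth-\theta}-\norm{\hth-\theta}^2.
 \]
 By Proposition \ref{prop:key} with $\tau=\sigma$, the right-hand side is at most $\sigma^2\Xi^2+2\sigma^2\Xi\sqrt{N(\theta,\sigma)}$. Its expectation is at most $C\sigma^2N(\theta,\sigma)$. The second inequality follows from \eqref{eq:Ns}.
\end{proof}

\begin{remark}
 The indicator of a rectangle of $\Lat$ is a signed sum of at most $2^d$ vectors $u_z$. If $\theta\in\Ki$ is constant on each set of a partition of $\Lat$ into $k$ rectangles, it follows that $s(\theta)\leq2^dk+1$. Since $\Lambda\leq C(\log(en))^d$, Theorem \ref{th:oracle} implies \eqref{eq:FGS}, up to the value of the constant. Example \ref{ex:additive} shows that the gain can be a power of $n$.
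\end{remark}

The factor $\Lambda$ is needed already when $s(\theta)=1$.

\begin{theorem}[\textbf{Constant signals}]\label{th:constant}
 If $\theta^*$ is constant, then
 \[
  \tfrac12\,6^{-d}\sigma^2\Lambda\leq\Ri(\theta^*)\leq C\sigma^2\Lambda.
 \]
 Equivalently, the statistical dimension of $\Ki$, which is the expected squared norm of the projection of $g$ on $\Ki$, has exact order $\prod_j\log(en_j)$.
\end{theorem}
\begin{proof}
 The upper bound is Theorem \ref{th:oracle}. Since $\Ki$ is a cone and is invariant under the addition of constants, we may take $\theta^*=0$ and $\sigma=1$. Then $\norm{\hth}^2=\sup_{v\in\Ki}(2\scp gv-\norm v^2)$.

 Consider the $\Lambda$ products of roots $R$ whose smallest point $(2^{i_1},\dots,2^{i_d})$ lies in $\Lat$. The corresponding $e_R$ are unit vectors of $\Ki$. Their Gram matrix has entries $\prod_j2^{-|i_j-i'_j|/2}$, so its row sums are at most $(3+2\sqrt2)^d\leq6^d$. Summing over these boxes, set $v=6^{-d}\sum_R(g_R)_+e_R\in\Ki$. We obtain $\norm{\hth}^2\geq6^{-d}\sum_R(g_R)_+^2$, and each term of the sum has expectation $1/2$.
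\end{proof}

\subsection{Regularity of the dyadic complexity}

We next describe how $N(\theta,\tau)$ depends on its two arguments. For the lower bound on the risk, it is essential that the exponent in \eqref{eq:growth} is smaller than one.

\begin{proposition}\label{prop:regularity}
 For all $\theta,\theta'\in\Ki$, $\tau>0$ and $t\geq1$,
 \begin{align}
  N(\theta,\tau/t)&\leq C\,t^{3/4}N(\theta,\tau),\label{eq:growth}\\
  N(\theta',\tau)&\leq C\bigl(N(\theta,\tau)+\tau^{-2}\norm{\theta'-\theta}^2\bigr).\label{eq:stability}
 \end{align}
\end{proposition}
\begin{proof}
 The $\tau$-heavy boxes of $\theta$ form an increasing family $\Hi$. Let $Q\in\partial\Hi$, so that $\mu_\theta(Q)\leq\tau|Q|^{-1/2}$. A box of $\Di(Q,r)$ which is $(\tau/t)$-heavy has mass larger than $t^{-1}2^{|r|/2}\tau|Q|^{-1/2}$. These boxes are disjoint, so their number is at most
 \[
  \min\bigl(2^{|r|},\,t\,2^{-|r|/2}\bigr)\leq2^{|r|/4}\bigl(t\,2^{-|r|/2}\bigr)^{3/4}=t^{3/4}\,2^{-|r|/8}.
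 \]
 Summing over $r$ and $Q$ gives $N(\theta,\tau/t)\leq|\Hi|+Ct^{3/4}|\partial\Hi|$. Together with \eqref{eq:Ns} and \eqref{eq:boundary}, this proves \eqref{eq:growth}.

 By Lemma \ref{lem:count} and \eqref{eq:growth}, the family $\Hi(\theta,\tau/(2\kappa))$ has at most $CN(\theta,\tau)$ elements. Suppose that $R$ is outside this family and is $\tau$-heavy for $\theta'$. Then $\varphi_R(\nn)=0$ and
 \[
  \scp{b_R^\varphi}{\theta'-\theta}\geq|R|^{1/2}\mu_{\theta'}(R)-|R|^{1/2}\int\varphi_R\,\mathrm d\mu_\theta>\tau/2.
 \]
 By Lemma \ref{lem:bessel}, there are at most $C\tau^{-2}\norm{\theta'-\theta}^2$ such boxes. This proves \eqref{eq:stability}.
\end{proof}

\section{Lower bounds at a fixed signal}\label{sec:lower}

In this section $\theta^*\in\Ki$ is arbitrary and $N=N(\theta^*,\sigma)$. Since $N(\theta^*,\sigma)=N(\theta^*/\sigma,1)$ and $\Ki$ is a cone, we take $\sigma=1$ in the proofs. We recall that a Euclidean ball of radius $t\sqrt M$ in $\R^M$ has volume at most $(2\pi et^2)^{M/2}$.

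\subsection{Local minimax optimality}

Lower bounds are usually obtained by adding bumps with disjoint supports to the signal. Such a bump has increments of both signs, so adding it may violate the constraint when $\mu_{\theta^*}$ is carried by a thin set. We rescale the mass of heavy boxes instead. The resulting perturbations can be long and far from orthogonal, but they have a bounded dual basis, and this suffices for a volume estimate.

\begin{lemma}\label{lem:body}
 Let $\sigma=1$. There are an integer $M$ with $2^{-d}N/\Lambda\leq M\leq N$, a subspace $E\subseteq\R^\Lat$ of dimension $M$, and a compact convex symmetric set $B\subseteq E$ such that
 \[
  \theta^*+B\subseteq\Ki,\qquad\sup_{v\in B}\norm v^2\leq M,\qquad\vol_E(B)\geq c^M.
 \]
\end{lemma}
\begin{proof}
 A heavy box meets $\Lat$, so its vector of side lengths takes at most $\Lambda$ values. We can thus select $M\geq2^{-d}N/\Lambda$ boxes which are $1$-heavy, have the same side lengths, and have the same parity of $a/\ell$ in each coordinate. Below, $R$ and $R'$ range over these boxes. The plateau $\varphi_R$ equals one on $R$ and vanishes on every $R'\neq R$.

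 Let $\nu_R$ be the Dirac mass at $\nn$ if $\nn\in R$. Otherwise, let it be the restriction of $\mu_{\theta^*}$ to $R$, normalized to have mass one. Set
 \[
  w_R=|R|^{-1/2}\sum_{z\in\Lat}\nu_R(\{z\})\,u_z.
 \]
 The boxes are disjoint and $\mu_{\theta^*}(R)>|R|^{-1/2}$. Hence $\theta^*+\sum_Rx_Rw_R\in\Ki$ whenever all $|x_R|\leq1$. Moreover, $\scp{b_R^\varphi}{w_{R'}}$ equals one if $R=R'$ and zero otherwise. The $w_R$ are therefore a basis of their span $E$, and the coordinates of $v\in E$ in this basis are the numbers $\scp{b_R^\varphi}v$. It follows that $\theta^*+P\subseteq\Ki$, where
 \[
  P=\bigl\{v\in E:\ |\scp{b_R^\varphi}v|\leq1\text{ for all }R\bigr\}.
 \]

 Let $g_E$ be the orthogonal projection of $g$ on $E$. By Lemma \ref{lem:bessel}, each $\scp{b_R^\varphi}{g_E}$ has variance at most $C$. \v Sid\'ak's inequality \cite{Sidak} states that centered jointly Gaussian variables $\eta_i$ satisfy $\Prob(\max_i|\eta_i|\leq1)\geq\prod_i\Prob(|\eta_i|\leq1)$. Hence $\Prob(g_E\in P)\geq p^M$ for some $p>0$ depending only on $d$. Since $\E\exp(\norm{g_E}^2/4)=2^{M/2}$, we can choose $\rho\geq1$, depending only on $d$, such that
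 \[
  \Prob\bigl(\norm{g_E}^2>\rho^2M\bigr)\leq\bigl(\sqrt2\,e^{-\rho^2/4}\bigr)^M\leq(p/2)^M.
 \]
 The set $P'=\{v\in P:\norm v^2\leq\rho^2M\}$ then has Gaussian measure at least $p^M-(p/2)^M\geq(p/2)^M$. Its volume is no smaller, because the Gaussian density is at most one. The set $B=\rho^{-1}P'$ has the required properties.
\end{proof}

\begin{theorem}[\textbf{Local minimax optimality}]\label{th:minimax}
 Let $\theta^*\in\Ki$ and $\mathcal U=\{\theta\in\Ki:\norm{\theta-\theta^*}^2\leq\sigma^2N\}$. Then
 \[
  c\,\frac{\sigma^2N}\Lambda\ \leq\ \inf_{\widetilde\theta}\,\sup_{\theta\in\mathcal U}\E_\theta\norm{\widetilde\theta-\theta}^2\ \leq\ \sup_{\theta\in\mathcal U}\Ri(\theta)\ \leq\ C\sigma^2N,
 \]
 where the infimum is over all estimators and $\E_\theta$ refers to the model $Y=\theta+\sigma g$.
\end{theorem}
\begin{proof}
 The last inequality is Theorem \ref{th:oracle} at the signal $\theta$, with $\theta^*$ as the competitor.

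 For the first one, take $M$, $E$ and $B$ from Lemma \ref{lem:body}, so that $\theta^*+B\subseteq\mathcal U$. Let $v$ be uniform on $B$ and independent of $g$, and put $\theta=\theta^*+v$. Let $\widetilde v$ be the projection of $\widetilde\theta-\theta^*$ on $E$, so that $\norm{\widetilde\theta-\theta}\geq\norm{\widetilde v-v}$. The component of $Y-\theta^*$ orthogonal to $E$ is independent of $(v,g_E)$. After conditioning on it, $\widetilde v$ is a function of $y=v+g_E$.

 The pair $(v,y)$ has density at most $c^{-M}$ on $E\times E$. Integrating first in $v$ and then in $y$, we find
 \[
  \Prob\bigl(\norm{\widetilde v-v}\leq\varepsilon\sqrt M,\ \norm y\leq3\sqrt M\bigr)
  \leq c^{-M}(2\pi e\varepsilon^2)^{M/2}(18\pi e)^{M/2}.
 \]
 This is at most $1/4$ for some $\varepsilon>0$ depending only on $d$. Also $\Prob(\norm y>3\sqrt M)\leq\Prob(\norm{g_E}>2\sqrt M)\leq1/4$. The Bayes risk is therefore at least $\varepsilon^2M/2\geq cN/\Lambda$.
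\end{proof}

\subsection{Risk and number of atoms of the estimator}

Theorem \ref{th:minimax} does not exclude that $\hth$ is much more accurate at $\theta^*$ than at its neighbours. We rule this out by using Proposition \ref{prop:key} with a threshold below the noise level.

\begin{theorem}[\textbf{Risk at every signal}]\label{th:risk}
 For every $\theta^*\in\Ki$ and $\sigma>0$,
 \[
  c\,\Lambda^{-5}\sigma^2N\leq\Ri(\theta^*)\leq C\sigma^2N.
 \]
\end{theorem}
\begin{proof}
 The upper bound is Theorem \ref{th:oracle}. For the lower bound, take $M$, $E$ and $B$ from Lemma \ref{lem:body}. Urysohn's inequality \cite[Chapter 1]{Pisier} states that, among convex bodies of given volume, the Euclidean ball has the smallest mean width. A ball with the volume of $B$ has radius at least $c\sqrt M$, and $\E\norm{g_E}\geq\sqrt{2M/\pi}$. Hence $\E\sup_{v\in B}\scp gv\geq c_1M$ for some $c_1\in(0,1]$ depending only on $d$.

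 We use the variational description of least squares, as in Chatterjee \cite{Cha}: the vector $\hth-\theta^*$ maximizes $\scp gv-\norm v^2/2$ over $v\in\Ki-\theta^*$. This set contains $c_1B$, so
 \begin{equation}\label{eq:df_lower}
  \E\scp g{\hth-\theta^*}\geq c_1^2M-\tfrac12c_1^2M\geq c_2\,N/\Lambda.
 \end{equation}
 On the other hand, let $t\geq1$. Proposition \ref{prop:key} with $\tau=1/t$, the Cauchy--Schwarz inequality and \eqref{eq:growth} give
 \begin{align}
  \E\scp g{\hth-\theta^*}&\leq C\sqrt{N(\theta^*,1/t)\,\Ri(\theta^*)}+Ct^{-1}N(\theta^*,1/t)\notag\\
  &\leq C_2\Bigl(t^{3/8}\sqrt{N\,\Ri(\theta^*)}+t^{-1/4}N\Bigr).\label{eq:df_upper}
 \end{align}
 Here $c_2\leq1\leq C_2$ depend only on $d$. Choose $t=(2C_2\Lambda/c_2)^4$. Then $C_2t^{-1/4}N$ is half of the right-hand side of \eqref{eq:df_lower}. It follows that $\Lambda^{3/2}\sqrt{N\,\Ri(\theta^*)}\geq cN/\Lambda$, which is the claim.
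\end{proof}

The same estimates give the expected number of atoms of $\hth$. They also show that the second bound of Theorem \ref{th:oracle} is accurate at every $\theta^*\in\Ki$, up to a power of $\Lambda$.

\begin{proposition}
 For every $\theta^*\in\Ki$ and $\sigma>0$, the two quantities
 \[
  \E\,s(\hth)\qquad\text{and}\qquad\inf_{\theta\in\Ki}\bigl\{\sigma^{-2}\norm{\theta-\theta^*}^2+s(\theta)\bigr\}
 \]
 lie between $cN/\Lambda$ and $CN$.
\end{proposition}
\begin{proof}
 Almost everywhere, the divergence of the projection on a polyhedral cone is the dimension of the face whose relative interior contains the projected point \cite{MW}. As the $u_z$ are linearly independent, this dimension is $s(\hth)$. Gaussian integration by parts thus gives $\E\,s(\hth)=\E\scp g{\hth-\theta^*}$. The bounds on the first quantity follow from \eqref{eq:df_lower}, from \eqref{eq:df_upper} with $t=1$, and from $\Ri(\theta^*)\leq CN$.

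 Taking $\theta=\hth$ and averaging shows that the second quantity is at most $\Ri(\theta^*)+\E\,s(\hth)\leq CN$. Conversely, \eqref{eq:stability} and \eqref{eq:Ns} give $N\leq C(s(\theta)\Lambda+\norm{\theta-\theta^*}^2)$ for all $\theta\in\Ki$.
\end{proof}

\subsection{Applications and examples}

We end with two families of signals. In both, $\sigma$ is fixed and $n_1=\dots=n_d=m$, so that $n=m^d$.

\begin{example}[\textbf{Additive step functions}]\label{ex:additive}
 Let $\theta^*(x)=f_1(x_1)+\dots+f_d(x_d)$, where each $f_j$ is nonincreasing and takes $q$ distinct values. Then $\theta^*\in\Ki$ and $s(\theta^*)=d(q-1)+1$. By Theorem \ref{th:oracle}, the mean squared error is at most $C\sigma^2q(\log(en))^d/n$, although the estimator makes no use of additivity.

 If $\theta^*$ is constant on a rectangle, then each $f_j$ is constant on its $j$th side. Any partition into such rectangles therefore has at least $q^d$ elements. For $q$ of order $n^{1/(3d)}$, the bound \eqref{eq:FGS} is no better than $n^{-2/3}$, whereas Theorem \ref{th:oracle} gives $n^{-1+1/(3d)}(\log n)^d$.
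\end{example}

\begin{example}[\textbf{Fractal distributions}]
 Let $\alpha\in(0,1]$, and let $\nu$ be a probability measure on $[0,1]$ such that $\nu([x-\delta,x+\delta])\asymp\delta^\alpha$ for all $x$ in its support and all $\delta\in(0,1]$. Lebesgue measure and the Cantor measure are of this type. In this example, constants may also depend on $\nu$ and $\sigma$. Consider the survival function
 \[
  \theta^*(x)=\prod_{j=1}^d\nu\Bigl(\Bigl(\frac{x_j-1}m,1\Bigr]\Bigr).
 \]

 Fix the side lengths of a box and put $w=|R|/n$. At most $Cw^{-\alpha}$ boxes of this shape carry mass, and those which do not contain $\nn$ have mass at most $Cw^\alpha$. Such a box can be $\sigma$-heavy only if $w\geq cn^{-1/(1+2\alpha)}$. Summing over the shapes gives $N\leq C\Lambda n^{\alpha/(1+2\alpha)}$.

 Conversely, for small $w$, the sum of $\beta_{\theta^*}$ over the dyadic cubes of relative volume $w$ is at least $1/2$. By the two bounds above, at least $cw^{-\alpha}$ of these cubes have mass at least $cw^\alpha$. They are $\sigma$-heavy when $w$ is a large enough multiple of $n^{-1/(1+2\alpha)}$. Hence $N\geq cn^{\alpha/(1+2\alpha)}$ for large $n$.

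 By Theorem \ref{th:risk}, the mean squared error at this signal is
 \[
  n^{-(1+\alpha)/(1+2\alpha)}
 \]
 up to logarithmic factors, from above and from below. The exponent does not depend on $d$. It equals $2/3$ for Lebesgue measure and tends to $1$ as $\alpha\to0$.
\end{example}

\end{document}
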